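\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Real}{\mathbb R}
\newcommand{\Disc}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title{On the number of libration points in the restricted many-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that point masses $m_0\ge m_1\ge\cdots\ge m_n$ rotate rigidly in a plane under
their mutual Newtonian attraction. We prove that a massless particle has at most
$N^{O(1)}$ equilibrium positions in the rotating frame, where $N=1+(m_1+\cdots+m_n)/m_n$.
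The bound requires no genericity and does not depend on the largest mass.
In particular it is polynomial in $n$ for equal masses, and for a heavy body of any mass
with $n$ equal satellites. The earlier upper bound was exponential in $n$.
We also obtain polynomial bounds for masses in arbitrary well separated positions,
and for the number of topological types of Hill regions.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $a_0,\ldots,a_n$, where $n\ge1$, be distinct points of the plane $\C$, carrying
positive masses $m_0,\ldots,m_n$. We call them the {\em primaries}.
For $\omega>0$ and $c\in\C$, consider the function
\begin{equation}\label{eq:U}
U(z)=\frac{\omega^2}{2}\,|z-c|^2+\sum_{j=0}^n\frac{m_j}{|z-a_j|}.
\end{equation}
If the primaries rotate about $c$ with angular velocity $\omega$, then the critical points
of $U$ are the positions in which a massless particle can stay at rest relative to them.
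These are the {\em libration points} of the circular restricted problem.

Two primaries in relative equilibrium have five libration points, found by Euler and
Lagrange. For three primaries forming a Lagrange triangle the number is finite \cite{KRS},
and equals $8$, $9$ or $10$ \cite{BL}. For an arbitrary number of primaries, Arustamyan,
Cox, Lundberg, Perry and Rosen proved the following.

\begin{theorem}[\cite{ACLPR}]\label{the:old}
For generic values of the parameters, the number of critical points of $U$ is at least
$n+2$ and at most $2^{O(n)}$.
\end{theorem}

They also conjectured that the maximal number grows linearly in $n$.
As far as we know, no subexponential upper bound has been published, even for equal masses
in relative equilibrium.
The exponential factor comes from B\'ezout's theorem, which counts the solutions for all
choices of signs of the $n+1$ square roots in (\ref{eq:U}) together.
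It is also present in the bounds for Maxwell's problem on the equilibria of point charges,
where the fewnomial estimate of \cite{GNS} was improved to $O(2^nn^3)$ in \cite{EFO,EP}.

Here we prove a {\em polynomial} upper bound.
It holds for every relative equilibrium in which the ratios of the masses, other than the
largest one, are polynomially bounded in $n$. The largest mass is unrestricted.
We do not prove the linear conjecture. Our exponent is a large absolute constant, and the
existence of a polynomial bound independent of all the mass ratios remains open.

The results are stated in Section~\ref{sec:results}.
Section~\ref{sec:proof} contains the main estimate, and deals with the case in which all
masses are comparable. In Section~\ref{sec:dominant} we remove the dependence on the
largest mass. Section~\ref{sec:hill} gives an application to Hill regions.

\section{Rigidly rotating primaries}\label{sec:results}

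The primaries are in {\em relative equilibrium} if their rotation about $c$ with angular
velocity $\omega$ solves Newton's equations, that is, if
\begin{equation}\label{eq:cc}
\omega^2(a_i-c)=\sum_{j\ne i}m_j\,\frac{a_i-a_j}{|a_i-a_j|^3},\qquad 0\le i\le n.
\end{equation}
Summing these equations with weights $m_i$ shows that $c$ is then the centre of mass.
Throughout the paper the constants implied by $O(\cdot)$ are absolute.

\subsection{Main results}

\begin{theorem}\label{the:main}
Suppose that primaries of masses $m_0\ge m_1\ge\cdots\ge m_n>0$, where $n\ge1$, are in
relative equilibrium, and let
\[
N=1+\frac{m_1+\cdots+m_n}{m_n}.
\]
Then the number of libration points does not exceed $N^{O(1)}$.
In particular, if $m_1=\cdots=m_n$, then it does not exceed $(n+1)^{O(1)}$, uniformly in
$m_0\ge m_1$.
\end{theorem}

The next statement does not require (\ref{eq:cc}), and so applies in the setting of
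Theorem~\ref{the:old}. One can always make $\omega=1$ by a change of scale.

\begin{theorem}\label{the:separated}
Let $\omega=1$, $n\ge1$ and $\Lambda\ge n+1$. Suppose that
\[
\Lambda^{-1}\le m_i\le\Lambda,\qquad |a_i-c|\le\Lambda,\qquad |a_i-a_j|\ge\Lambda^{-1}
\]
for all $i$ and all $j\neq i$. Then $U$ has at most $\Lambda^{O(1)}$ critical points.
\end{theorem}

\begin{remark}
In both theorems all critical points are counted. They are not assumed to be
non-degenerate or isolated.
\end{remark}

The following example, which is Maxwell's model of the rings of Saturn \cite{Maxwell},
shows that the growth is at least linear.

\begin{example}\label{ex:ring}
Place $n\ge2$ equal masses at the vertices of a regular polygon, and a mass $m_0\ge m_1$
at its centre $c$. By symmetry, (\ref{eq:cc}) holds for a suitable $\omega$.
On the ray from $c$ through a vertex, $U$ tends to infinity at $c$, at the vertex and at
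infinity. It therefore has two local minima on the ray, and by the reflection symmetry these
are critical points of $U$. Thus $N=n+1$, and there are at least $2n$ libration points.
\end{example}

Notice that as $m_1/m_0\to0$ in this example, $U$ tends to a function with a whole circle
of critical points. Theorem~\ref{the:separated} gives nothing in this limit, whereas
Theorem~\ref{the:main} is uniform in it.

\section{Proof of Theorem~\ref{the:separated}}\label{sec:proof}

\subsection{Main ideas}

We treat $z$ and $w=\bar z$ as independent complex variables.
Then $U$ becomes a multi-valued holomorphic function $F(z,w)$, and the libration points
belong to the fibre $G^{-1}(0)$ of its gradient map $G$.
This complexification is familiar from finiteness proofs, in which one follows a
hypothetical curve of solutions to the singularities and uses the fact that the potential
is constant on it (see \cite{AK}, and \cite{EP} for point charges).
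Our argument can be viewed as a quantitative form of that method.

The {\em average} number of points in a fibre of $G$ is an integral of the squared
Jacobian, and is easy to bound. We pass from the average to the single fibre $G^{-1}(0)$ by
counting points with a plurisubharmonic weight, so that the weighted count satisfies the
sub-mean value inequality. The weight has to be plurisubharmonic, and to have compact
support, only on the set where $G$ is small.

The difficulty is to find a weight whose support has polynomial volume, although $F$ has
exponentially many branches. Two facts make this possible.
First, $F$ cannot stay bounded and $G$ small while $z$ or $\bar w$ approaches a primary
(with one possible exception, a primary close to $c$).
Secondly, if $p$ is the universal covering of a punctured disc by the unit disc, then
$\log|p'|$ is harmonic, and it is large near the unit circle as long as $p$ keeps away from
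the boundary and the punctures. The weight combines these with a sum of two harmonic
functions of one variable, as in Siciak's cross theorem \cite{Siciak}.

\subsection{Notations}\label{sub:notations}

We work in a setting which also covers the local problem needed in
Section~\ref{sec:dominant}. Fix $\Lambda\ge100$ and put
\[
K=\Lambda^6,\qquad r=\Lambda^{-20},\qquad L=\Lambda^{2000}.
\]
Let $A=\{a_j\}\subset\C$ be a set of at most $\Lambda$ points, at mutual distances at least
$\Lambda^{-1}$, with masses $m_j\in[\Lambda^{-1},\Lambda]$.
Let $B(z,w)$ be holomorphic for $|z|,|w|<2L$ and real for $w=\bar z$.
We assume that one of the following holds.
\begin{enumerate}
\item[(a)] $B=zw/2$, the set $A$ has at least two points, and $|a_j|\le\Lambda$ for all $j$.
\item[(b)] $|B-\frac38(z+w)^2|\le1$, some point of $A$ has modulus at most $\Lambda$, and
$|\re a_j|\le\Lambda$ whenever $|a_j|\le2L$.
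\end{enumerate}
In case (b), Cauchy's estimate gives $|B_z-\frac34(z+w)|\le1$ for $|z|,|w|\le L$.
In this section
\[
U(z)=B(z,\bar z)+\sum_j\frac{m_j}{|z-a_j|},
\]
and $\Sigma$ is the set of critical points of $U$ with $|z|\le2\Lambda$.

\begin{proposition}\label{prop:main}
In both cases, $\#\Sigma\le\Lambda^{O(1)}$.
\end{proposition}

In case (a), a point of $A$ of modulus less than $1/(2\Lambda)$ is called {\em central}.
There is at most one, and we denote it by $b$. In case (b) no point is called central.
In either case we fix a non-central point $a\in A$ with $|a|\le\Lambda$.

Let $D=\{|z|<2L\}\setminus A$.
Let $P$ be the open set obtained from $\{|z|<L\}$ by removing the closed discs of radius
$r$ about the non-central points, and the closed disc of radius $1/L$ about $b$, if $b$
exists. The open disc of radius $1/L$ about any point of the closure $\overline P$ lies
in $D$.

Let $p:\Disc\to D$ be a holomorphic universal covering by the unit disc, and for each $j$
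choose a holomorphic branch $\varphi_j$ of $(p-a_j)^{-1/2}$ on $\Disc$.
For $(\xi,\eta)\in\Disc^2$ we write
\[
z=p(\xi),\qquad z'=p(\bar\eta),\qquad w=\overline{z'},\qquad
t_j=\varphi_j(\xi)\,\overline{\varphi_j(\bar\eta)}.
\]
The functions $z,w,t_j$ are holomorphic on $\Disc^2$, the pair $(z,w)$ is a system of local
coordinates at every point, and
\[
|t_j|=|z-a_j|^{-1/2}\,|z'-a_j|^{-1/2}.
\]
Finally, let
\[
V=\sum_jm_jt_j,\qquad F=B(z,w)+V,\qquad G=(F_z,F_w):\Disc^2\to\C^2 .
\]
At a point $(\xi,\bar\xi)$ we have $F=U(z)$, and $G=0$ there if and only if $z$ is a
critical point of $U$. The involution $(\xi,\eta)\mapsto(\bar\eta,\bar\xi)$ exchanges $z$
with $z'$ and $|F_z|$ with $|F_w|$, and it preserves $|F|$.

\subsection{Comparing one fibre with the average fibre}

The next lemma rests on the classical fact that the trace of a plurisubharmonic function
under a finite map is plurisubharmonic (see \cite{Varouchas}). The facts about analytic sets
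used in its proof can be found in \cite{Chirka}. Integrals are taken with respect to
Lebesgue measure.

\begin{lemma}\label{lem:trace}
Let $\Omega\subset\C^2$ be open, $G:\Omega\to\C^2$ holomorphic, and $\eps>0$.
Let $\psi\le1$ be a continuous function on $\Omega$ which is plurisubharmonic on
$\{|G|<\eps\}$. Suppose that the set
\[
Z=\{x\in\Omega\mid \psi(x)\ge0,\ |G(x)|\le\eps\}
\]
is compact. Then the number of zeros of $G$ at which $\psi\ge1/4$ is at most
\[
2\eps^{-4}\int_Z|\det G'|^2 .
\]
\end{lemma}

\begin{proof}
Let $|y|<\eps$, and let $X$ be an irreducible component of $G^{-1}(y)$ which meets
$\{\psi>0\}$. Since $X\cap Z$ is compact, $\psi$ attains its maximum on $X$.
By the maximum principle $\psi$ is constant on $X$. Hence $X\subset Z$ is compact, and is
therefore a point. It follows that the compact set
$E_y=G^{-1}(y)\cap\{\psi\ge1/8\}$ consists of isolated points of the fibre, and is finite.

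Let $\chi=\max(\psi-1/8,0)$, and let $T(y)$ be the sum of the values of $\chi$ on $E_y$,
counted with the multiplicities of $G$.
The points of $E_y$ have disjoint neighbourhoods, each of which is a finite branched
covering, under $G$, of a small ball about $y$.
Since $Z$ is compact, these neighbourhoods contain $E_{y'}$ for all $y'$ close to $y$.
Thus, near $y$, the function $T$ is continuous, and off the branch locus it is locally a sum
of compositions of $\chi$ with holomorphic inverses of $G$.
A continuous function which is plurisubharmonic outside a proper analytic subset is
plurisubharmonic. So $T$ is plurisubharmonic on the ball $|y|<\eps$, whose volume is
$\pi^2\eps^4/2$. The sub-mean value inequality and the change of variables formula give
\[
T(0)\le\frac{2}{\pi^2\eps^4}\int_{|y|<\eps}T
=\frac{2}{\pi^2\eps^4}\int_{|G|<\eps}\chi\,|\det G'|^2
\le\frac{2}{\pi^2\eps^4}\int_Z|\det G'|^2 .
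\]
Each zero of $G$ with $\psi\ge1/4$ contributes at least $1/8$ to $T(0)$, and $16/\pi^2<2$.
\end{proof}

\subsection{Estimates near the primaries}

\begin{lemma}\label{lem:real}
If $z\in\Sigma$, then $|z-a_j|\ge\Lambda^{-3}$ for all $j$, and $|U(z)|\le2\Lambda^5$.
In particular, $\Sigma\subset P$.
\end{lemma}

\begin{proof}
For $|z|\le2\Lambda$ the gradient of $B(z,\bar z)$ has length at most $8\Lambda$, and
$|B(z,\bar z)|\le7\Lambda^2$. The total mass is at most $\Lambda^2$.
If $|z-a_i|<\Lambda^{-3}$, then the gradient of the $i$-th term of $U$ has length greater
than $\Lambda^5$, while the other points of $A$ contribute at most $4\Lambda^4$.
So $z$ is not critical. For $z\in\Sigma$ we now get $|U(z)|\le7\Lambda^2+\Lambda^5$.
\end{proof}

The following lemma holds on every branch of $F$.

\begin{lemma}\label{lem:block}
Let $(\xi,\eta)\in\Disc^2$ be such that $z,z'\in\overline P$ and $|z-a_i|=r$ for a
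non-central point $a_i$. Then $|F|>K$ or $|F_z|>1$.
\end{lemma}

\begin{proof}
Let $d=|z'-a_i|$, so that $d\ge r$.
In case (a) we have $1/(4\Lambda)\le|z|\le\Lambda+1$ and $\bigl||w|-d\bigr|\le\Lambda$.
In case (b), the identity $z+w=(z-a_i)+(w-\bar a_i)+2\re a_i$ gives
$\bigl||z+w|-d\bigr|\le3\Lambda$. Hence in both cases
\begin{equation}\label{eq:B}
|B|\le5\Lambda^2(1+d)^2,\qquad |B_z|\le4\Lambda(1+d),
\end{equation}
and $|B|\ge\Lambda^9/16$ if $d\ge\Lambda^{10}$.

Suppose first that $d\ge\Lambda^{10}$. Since $|z-z'|\ge d/2$, for each $j$ one of the
distances $|z-a_j|$, $|z'-a_j|$ is at least $d/4$. Both are at least $r$. For a non-central
$a_j$ this follows from the definition of $P$, and for $a_j=b$ from
$|z-b|\ge1/(2\Lambda)$ and $|z'-b|\ge d-2\Lambda$. Therefore
$|V|\le2\Lambda^2(rd)^{-1/2}\le2\Lambda^7$, and
\[
|F|\ge\Lambda^9/16-2\Lambda^7>K.
\]

Now let $d\le\Lambda^{10}$, and suppose that $|F|\le K$ and $|F_z|\le1$.
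Since $V_z=-\frac12\sum m_jt_j/(z-a_j)$, we have
\begin{equation}\label{eq:Theta}
\Theta:=V-2(z'-z)V_z=\sum_jm_jt_j\,\frac{z'-a_j}{z-a_j}.
\end{equation}
From $V=F-B$, $|z'-z|\le2d$ and (\ref{eq:B}) we obtain
\begin{equation}\label{eq:upper}
|\Theta|\le2\Lambda^6(1+d)^2 .
\end{equation}
On the other hand, the $j$-th term in (\ref{eq:Theta}) has modulus
$m_j|z-a_j|^{-3/2}|z'-a_j|^{1/2}$.
For $j=i$ this is at least $\Lambda^{-1}r^{-3/2}d^{1/2}=\Lambda^{29}d^{1/2}$.
For $j\ne i$, let $d_j=|a_i-a_j|\ge\Lambda^{-1}$.
Then $|z-a_j|\ge d_j/2$ and $|z'-a_j|\le d+d_j\le2dd_j/r$, so the modulus is at most
$4m_jd_j^{-1}r^{-1/2}d^{1/2}$. The sum over $j\ne i$ is at most $4\Lambda^{13}d^{1/2}$.
Hence
\[
|\Theta|\ge\tfrac12\Lambda^{29}d^{1/2}.
\]
Together with (\ref{eq:upper}), this gives $\frac12\Lambda^{19}\le8\Lambda^6$ if
$r\le d\le1$, and $\frac12\Lambda^{29}\le8\Lambda^{26}$ if $1\le d\le\Lambda^{10}$.
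Both are false.
\end{proof}

The remaining part of the boundary of $P$ is handled by the function
\[
g(z)=\frac1{\log L}\left(\log\frac{|z-a|}{r}+\log\frac{3\Lambda|z-a|}{r|z-b|}\right),
\]
where the second logarithm is omitted if there is no central point.

\begin{lemma}\label{lem:g}
The function $g$ is harmonic near $\overline P$ and non-negative on $\overline P$.
It satisfies $g\le1/40$ on $\Sigma$. Every point $z\in\partial P$ with $g(z)<1$ is at
distance $r$ from a non-central point of $A$.
\end{lemma}

\begin{proof}
On $\overline P$ we have $|z-a|\ge r$ and
$|z-b|\le|z-a|+2\Lambda\le3\Lambda|z-a|/r$, so both logarithms are non-negative.
The first is at least $\log L$ when $|z|=L$.
The second is at least $\log L$ when $|z-b|=1/L$, because then $|z-a|\ge1/(2\Lambda)$.
On $\Sigma$, by Lemma~\ref{lem:real}, their sum is at most
$\log(3\Lambda^{21})+\log(9\Lambda^{25})\le48\log\Lambda$.
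\end{proof}

\subsection{Proofs of Proposition~\ref{prop:main} and Theorem~\ref{the:separated}}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The set $\Sigma$ can be covered by $O(\Lambda^2L^2)$ discs of radius $1/(2L)$ with centres
in $\Sigma$. It is enough to bound the number of points of $\Sigma$ in one such disc, with
centre $z_0$. Choose the covering $p$ so that $p(0)=z_0$.

If $p(\xi)\in P$, then the local inverse of $p$ at $\xi$ extends to the disc of radius
$1/L$ about $p(\xi)$, and the Schwarz--Pick lemma gives
\begin{equation}\label{eq:pick}
L\,|p'(\xi)|\ge\frac1{1-|\xi|^2}\ge1 .
\end{equation}
Put
\[
q(\xi)=\frac{\log\bigl(L|p'(\xi)|\bigr)}{50\log L}.
\]
This function is harmonic on $\Disc$, and non-negative on $p^{-1}(P)$.
On the open set $\Omega=\{(\xi,\eta)\in\Disc^2\mid z,z'\in P\}$ define
\begin{equation}\label{eq:psi}
\psi=\frac12+\frac{|z|^2+|w|^2}{10L^2}-g(z)-g(z')-q(\xi)-q(\bar\eta)-\frac{|F|^2}{K^2}.
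\end{equation}
The first two terms add up to at most $7/10$, and the five terms subtracted from them are
non-negative. We apply Lemma~\ref{lem:trace} with $\eps=1/L$.

\smallskip
{\em Plurisubharmonicity.}
The four terms involving $g$ and $q$ are pluriharmonic.
In the coordinates $(z,w)$, the Levi form of $|F|^2$ is $|dF|^2$, which is at most $|G|^2$
times the Euclidean form. So the Levi form of $\psi$ is at least
$1/(10L^2)-|G|^2/K^2$ times the Euclidean form. This is positive where $|G|<\eps$.

\smallskip
{\em Compactness.}
On $Z=\{\psi\ge0,\ |G|\le\eps\}$ each of the five subtracted terms is at most $7/10$.
By (\ref{eq:pick}),
\begin{equation}\label{eq:derivative}
\frac1{1-|\xi|^2}\le L|p'(\xi)|\le L^{50},\qquad
\frac1{1-|\eta|^2}\le L|p'(\bar\eta)|\le L^{50}\qquad\mbox{on }Z.
\end{equation}
Hence every limit point of $Z$ lies in $\Disc^2$. At such a point
\[
z,z'\in\overline P,\qquad g(z)<1,\qquad g(z')<1,\qquad |F|<K,\qquad |G|<1.
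\]
Lemmas~\ref{lem:g} and \ref{lem:block} show that $z\notin\partial P$.
Applying the involution of Section~\ref{sub:notations}, we also get $z'\notin\partial P$.
So the limit point lies in $\Omega$, and therefore in $Z$. Thus $Z$ is compact.

\smallskip
{\em Values at the critical points.}
Let $z\in\Sigma$ and $|z-z_0|\le1/(2L)$. Let $\xi$ be the image of $z$ under the inverse
branch of $p$, defined on the disc of radius $1/L$ about $z_0$, which sends $z_0$ to $0$.
By the Schwarz lemma $|\xi|\le1/2$. Since $|p|<2L$, Cauchy's estimate gives
$|p'(\xi)|\le4L$, so that $q(\xi)\le1/20$.
At the point $(\xi,\bar\xi)\in\Omega$ we have $G=0$, and Lemmas~\ref{lem:real} and
\ref{lem:g} give
\[
\psi\ge\frac12-\frac2{40}-\frac2{20}-\frac4{\Lambda^2}\ge\frac14 .
\]

\smallskip
{\em The integral.}
In the coordinates $(\xi,\eta)$,
\[
|\det G'|=|F_{zz}F_{ww}-F_{zw}^2|\;|p'(\xi)|\;|p'(\bar\eta)|.
\]
On $\Omega$ the second derivatives of $B$ are $O(1)$, and those of $V$ are at most
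$\Lambda^2L^3$ in modulus. By (\ref{eq:derivative}), $|\det G'|\le L^{O(1)}$ on
$Z\subset\Disc^2$.

\smallskip
Lemma~\ref{lem:trace} now shows that our disc contains at most $L^{O(1)}=\Lambda^{O(1)}$
points of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:separated}]
We may assume that $c=0$ and, replacing $\Lambda$ by $\Lambda^7$, that $\Lambda\ge100$.
Then we are in case (a). At a point with $|z|>2\Lambda$ the attraction of the primaries
is at most $1$, while the centrifugal force is $|z|$. So all critical points belong to
$\Sigma$, and Proposition~\ref{prop:main} applies.
\end{proof}

\section{The case of a dominant mass}\label{sec:dominant}

In this section we prove Theorem~\ref{the:main}.
By scaling and translation we assume that $m_0=\omega=1$ and $a_0=0$.
We call $a_1,\ldots,a_n$ the {\em satellites}, and write
\[
\mu=m_n,\qquad h=\mu^{1/3}.
\]
The only properties of $N$ that we use are $n+1\le N$ and $m_1+\cdots+m_n\le N\mu$.
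Replacing $N$ by a fixed power, we may therefore assume that it exceeds any given absolute
constant. Put $\Lambda=N^5$ and, as before, $L=\Lambda^{2000}$.

\subsection{Positions of the primaries}

Estimates of the following kind are well known (compare \cite{MZ}).

\begin{lemma}\label{lem:apriori}
The diameter of the set of primaries is at most $N^{4/3}$, and their mutual distances are at
least $\mu^2N^{-4}$.
\end{lemma}

\begin{proof}
The total mass $M$ is at most $N$. Project the primaries orthogonally to a line, and
consider a gap of length $\ell>0$ between consecutive projections.
Let $M_+$ and $M_-$ be the total masses on its two sides.
Sum the projections of the equations (\ref{eq:cc}), with weights $m_i$, over the positive
side. The left-hand side is at least $M_+M_-\ell/M$. On the right-hand side the internal
forces cancel, and what remains is at most $M_+M_-/\ell^2$.
So $\ell\le M^{1/3}$, and the diameter is at most $nM^{1/3}\le N^{4/3}$.

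Taking the scalar product of (\ref{eq:cc}) with $m_i(a_i-c)$ and summing, we get
\[
\sum_{i<j}\frac{m_im_j}{|a_i-a_j|}=\sum_im_i|a_i-c|^2\le N^4,
\]
which gives the second assertion.
\end{proof}

If $h\ge L^{-4}$, then Theorem~\ref{the:main} follows from Theorem~\ref{the:separated},
applied with the parameter $N^4\mu^{-2}\le N^{O(1)}$. From now on we assume that
\begin{equation}\label{eq:small}
h<L^{-4}.
\end{equation}
It is known that small satellites lie close to a circle about the dominant mass (see, for
instance, \cite{Moeckel}). We need a version of this fact which is uniform in $n$.

\begin{lemma}\label{lem:ring}
Every satellite and every libration point has modulus $1+O(Nh)$.
The mutual distances of the satellites are at least $hN^{-4}$, and $|c|\le2N\mu$.
\end{lemma}

\begin{proof}
Let $f(z)=z-z/|z|^3$. By Lemma~\ref{lem:apriori}, $|c|\le N^{7/3}\mu\le h$.
Join two satellites $a_k,a_l$ by an edge if $|a_k-a_l|\le h\min(|a_k|,|a_l|)$.
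Fix a satellite $a_i$, let $\rho=|a_i|$, and let $I$ be the set of indices in its connected
component. For $k\in I$,
\[
|a_k-a_i|\le\bigl((1+h)^n-1\bigr)\rho\le2Nh\rho .
\]
If $k\in I$ and $j\ge1$ is not in $I$, then $|a_k-a_j|\ge h|a_k|/2\ge h\rho/4$.
So for $k\in I$, equation (\ref{eq:cc}) takes the form
\begin{equation}\label{eq:cluster}
\sum_{l\in I\setminus\{k\}}m_l\frac{a_k-a_l}{|a_k-a_l|^3}
=f(a_k)-c+O(Nh\rho^{-2})=f(a_i)+O\bigl(Nh(\rho+\rho^{-2})\bigr).
\end{equation}
The sum of the left-hand sides with weights $m_k$ is zero. Hence
\[
|\rho-\rho^{-2}|=|f(a_i)|=O\bigl(Nh(\rho+\rho^{-2})\bigr),
\]
which implies $\rho=1+O(Nh)$. As this holds for all satellites, $|c|\le2N\mu$.

The right-hand side of (\ref{eq:cluster}) is now known to be $O(Nh)$.
Taking the scalar product with $m_k(a_k-a_i)$ and summing over $I$, we obtain
\[
\sum_{k,l\in I,\ k<l}\frac{m_km_l}{|a_k-a_l|}=O(N^3\mu h^2).
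\]
So the distances within $I$ are at least $hN^{-4}$.
The distances between different components are at least $h/2$.

Finally, let $z$ be a libration point. If it is within distance $h$ of a satellite, there is
nothing more to prove. Otherwise
$\bigl||z|-1\bigr|\le|f(z)|\le|c|+N\mu h^{-2}=O(Nh)$.
\end{proof}

We call a libration point {\em near} if its argument differs from the argument of some
satellite by at most $N^4h$, and {\em far} otherwise.

\subsection{Near libration points}

\begin{lemma}\label{lem:near}
There are at most $N^{O(1)}$ near libration points.
\end{lemma}

\begin{proof}
It suffices to count the points associated with one satellite $a_k$, and after a rotation
we may assume that $a_k$ is real and positive.
We use Hill's rescaling \cite{Hill}. Up to an additive constant,
\[
h^{-2}U(1+hz)=B(z,\bar z)+\sum_{j=1}^n\frac{m_j/\mu}{|z-\alpha_j|},\qquad
\alpha_j=\frac{a_j-1}{h},
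\]
where, with $v=h(z+w)+h^2zw$,
\[
B(z,w)=h^{-2}\left(\frac v2+(1+v)^{-1/2}-1\right)-\frac{\bar cz+cw}{2h}.
\]
The expression in large brackets is $\frac38v^2+O(|v|^3)$.
So, by (\ref{eq:small}), $B$ is holomorphic for $|z|,|w|<2L$, and there
\[
\left|B-\tfrac38(z+w)^2\right|=O(hL^3+Nh^2L)\le1 .
\]
The masses $m_j/\mu$ lie in $[1,N]$. By Lemma~\ref{lem:ring}, the mutual distances of the
points $\alpha_j$ are at least $N^{-4}$, and $|\alpha_k|=O(N)$.
If $|\alpha_j|\le2L$, then
$|a_j|^2=1+2h\re\alpha_j+h^2|\alpha_j|^2$ gives $|\re\alpha_j|=O(N)$.
Thus we are in case (b) of Section~\ref{sub:notations}.
The libration points in question satisfy $|z|\le2N^4$ in the new coordinate, and
Proposition~\ref{prop:main} applies.
\end{proof}

\subsection{Far libration points}

\begin{lemma}\label{lem:far}
There are $O(N^3\log N)$ far libration points.
\end{lemma}

\begin{proof}
Write $z=e^{x+\mathrm iy}$ and $a_j=e^{x_j+\mathrm i\theta_j}$ for $j\ge1$.
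By Lemma~\ref{lem:ring}, $|x_j|<N^2h$, and $|x|<N^2h$ at every libration point.
Up to an additive constant, $U=\frac12e^{2x}+e^{-x}+W(x,y)$, where
\[
W=-\tfrac12\left(\bar c\,e^{x+\mathrm iy}+c\,e^{x-\mathrm iy}\right)
+\sum_{j=1}^n\frac{m_j}{|z-a_j|}.
\]
The arguments of the satellites divide the circle into at most $n$ arcs.
Consider an arc containing the argument of a far point.
After a rotation it is $(-\vartheta,\vartheta)$, where $N^4h<\vartheta\le\pi$, and all
$\theta_j$ lie in $[\vartheta,2\pi-\vartheta]$. Put $\sigma=\vartheta/N>N^3h$.

We first look at the ends of the arc.
Let $x$ be real with $|x|\le N^2h$, and let $y=\vartheta-s$ with $N^3h\le s\le3\sigma$. Then
\[
W_y=\sum_{j=1}^n\frac{m_j|z||a_j|\sin(\theta_j-y)}{|z-a_j|^3}+O(N\mu).
\]
A satellite with $\theta_j=\vartheta$ has $|z-a_j|=O(s)$, and so contributes at least a
constant multiple of $\mu/s^2$.
A negative term has $\pi<\theta_j-y\le2\pi-\vartheta$, and so is $O(m_j/\vartheta^2)$.
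Since $s^{-2}\ge N^2/(9\vartheta^2)$, we conclude that
\begin{equation}\label{eq:end}
W_y(x,\vartheta-s)\ge\kappa\mu/s^2
\end{equation}
for an absolute constant $\kappa>0$. The symmetric estimate holds at the other end.
Hence the far points over our arc satisfy $|y|\le\vartheta-3\sigma$.

Next, for real $x$ and $|y|<\vartheta$,
\[
\frac1{|z-a_j|}=\frac{e^{-(x+x_j)/2}}{2\sin\frac{\theta_j-y}2}
\left(1+\frac{\sinh^2\frac{x-x_j}2}{\sin^2\frac{\theta_j-y}2}\right)^{-1/2}.
\]
For complex $x,y$ with $|x|<\sigma/10$ and $|y|<\vartheta-\sigma$, the sine has modulus at
least $\sigma/\pi$, and the fraction in brackets has modulus at most $1/4$.
So $W$ extends holomorphically to this bidisc, where it is $O(N\mu/\sigma)$.
By Cauchy's estimate,
\begin{equation}\label{eq:cauchy}
|W_x|,\ |W_y|=O(N\mu/\sigma^2)\qquad\mbox{for }|x|\le N^2h,\quad |y|\le R:=\vartheta-2\sigma .
\end{equation}
Now $U_x=e^{2x}-e^{-x}+W_x$ and $N\mu/\sigma^2\le hN^{-5}$.
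By Rouch\'e's theorem, for each $|y|\le R$ the equation $U_x=0$ has exactly one solution
$x(y)$ with $|x(y)|<N^2h$, and this solution is simple.
It depends holomorphically on $y$ and is real for real $y$.

Let $u(y)=W_y(x(y),y)$. Distinct far points over our arc give distinct zeros of $u$ in
$[-\tau R,\tau R]$, where $\tau=(\vartheta-3\sigma)/R\le1-1/N$.
By (\ref{eq:end}) and (\ref{eq:cauchy}), $u(\tau R)>0$ and
\[
\max_{|y|\le R}|u|=O(N)\,u(\tau R).
\]
At the point $\tau R$, the Blaschke factor of each of these zeros for the disc $|y|<R$
has modulus at most
\[
\frac{2\tau}{1+\tau^2}\le1-\frac1{2N^2}.
\]
Dividing $u$ by these factors and applying the maximum principle, we see that the number of
the zeros is $O(N^2\log N)$. It remains to sum over the arcs.
\end{proof}

Lemmas~\ref{lem:near} and \ref{lem:far} complete the proof of Theorem~\ref{the:main}.

\section{Topological types of Hill regions}\label{sec:hill}

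The Jacobi integral confines the massless particle to a {\em Hill region}
\[
H_\lambda=\{z\in\C\setminus\{a_0,\ldots,a_n\}\mid U(z)\ge\lambda\},\qquad\lambda\in\Real,
\]
where $\lambda$ is determined by the initial conditions.
The set $\{U<\lambda\}$ is called the {\em forbidden region}.

\begin{corollary}
Under the assumptions of Theorem~\ref{the:main}, the Hill regions $H_\lambda$,
$\lambda\in\Real$, have at most $N^{O(1)}$ different homeomorphism types, and every
forbidden region has at most $N^{O(1)}$ connected components.
\end{corollary}

\begin{proof}
The function $U$ tends to $+\infty$ at the primaries and at infinity, so it is proper.
By the standard gradient flow argument, the homeomorphism type of $H_\lambda$ is constant on
every interval free of critical values.
If there are $k$ libration points, there are therefore at most $2k+1$ types.
Each component of $\{U<\lambda\}$ is relatively compact in the domain of $U$, and
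$U=\lambda$ on its boundary. So it contains a local minimum of $U$, and there are at most
$k$ components. By Theorem~\ref{the:main}, $k\le N^{O(1)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
A. Albouy and V. Kaloshin, Finiteness of central configurations of five bodies in the plane,
{\em Ann. of Math.} 176 (2012) 535--588.

\bibitem{ACLPR}
N. Arustamyan, C. Cox, E. Lundberg, S. Perry and Z. Rosen, On the number of equilibria
balancing Newtonian point masses with a central force, {\em J. Math. Phys.} 62 (2021) 112901.

\bibitem{BL}
J. F. Barros and E. S. G. Leandro, Bifurcations and enumeration of classes of relative
equilibria in the planar restricted four-body problem, {\em SIAM J. Math. Anal.} 46 (2014)
1185--1203.

\bibitem{Chirka}
E. M. Chirka, {\em Complex analytic sets} (Kluwer, Dordrecht, 1989).

\bibitem{EFO}
H. Edelsbrunner, C. Fillmore and G. Oliveira, Counting equilibria of the electrostatic
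potential, arXiv:2501.05315.

\bibitem{EP}
A. Enciso and D. Peralta-Salas, The finiteness conjecture for equilibria of electric fields
generated by point charges of one sign, arXiv:2609.03965.

\bibitem{GNS}
A. Gabrielov, D. Novikov and B. Shapiro, Mystery of point charges,
{\em Proc. London Math. Soc.} 95 (2007) 443--472.

\bibitem{Hill}
G. W. Hill, Researches in the lunar theory, {\em Amer. J. Math.} 1 (1878) 5--26, 129--147,
245--260.

\bibitem{KRS}
J. L. Kulevich, G. E. Roberts and C. J. Smith, Finiteness in the planar restricted four-body
problem, {\em Qual. Theory Dyn. Syst.} 8 (2009) 357--370.

\bibitem{Maxwell}
J. C. Maxwell, {\em On the stability of the motion of Saturn's rings} (Macmillan, Cambridge,
1859).

\bibitem{MZ}
M. Moczurad and P. Zgliczy\'nski, Central configurations in planar $n$-body problem with
equal masses for $n=5,6,7$, {\em Celest. Mech. Dyn. Astron.} 131 (2019) 46.

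\bibitem{Moeckel}
R. Moeckel, Linear stability of relative equilibria with a dominant mass,
{\em J. Dynam. Differential Equations} 6 (1994) 37--51.

\bibitem{Siciak}
J. Siciak, Separately analytic functions and envelopes of holomorphy of some lower
dimensional subsets of $\C^n$, {\em Ann. Polon. Math.} 22 (1969) 145--171.

\bibitem{Varouchas}
J. Varouchas, Stabilit\'e de la classe des vari\'et\'es k\"ahl\'eriennes par certains
morphismes propres, {\em Invent. Math.} 77 (1984) 117--127.

\end{thebibliography}

\end{document}
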